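\documentstyle[preprint,aps]{revtex}

\begin{document}

\draft

\title{Electronic states in band-inverted junctions:\\
far-band corrections and optimal grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

We study the localized states of graded junctions between IV-VI compounds with
inverted bands, treating far-band terms nonperturbatively. An unbounded linear
grading has localized states if and only if the longitudinal far-band masses
match the band offset. In that case the square-root spectrum of the two-band
model remains exact. For a matched junction of finite thickness and arbitrary
monotone grading, each square-root level inside the gap guarantees a true level
and bounds it sharply. The shift caused by a mismatch is estimated explicitly.
Finally, within the two-band model, we find the least thickness with which a
monotone grading can place the $n$th level at a prescribed energy. The unique
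optimal profile is a staircase of at most three layers.

\end{abstract}

\narrowtext

The gap of Pb$_{1-x}$Sn$_x$Se and related IV-VI alloys changes sign as the tin
content grows. A junction between a normal and an inverted alloy binds a massless
interface branch and, if it is smooth, also massive subbands, now called
Volkov-Pankratov states \cite{VP,Tchoumakov}. Dom\'{\i}nguez-Adame \cite{DA}
solved the two-band model for a gap $E_g(z)=Kz$ and a gap centre
$\lambda E_g(z)/2$, with $|\lambda|<1$, and obtained
\begin{equation}
E^0_{\pm n}=\pm\sqrt{1-\lambda^2}\,
\left[n\hbar v_zK\sqrt{1-\lambda^2}+v_\perp^2p_\perp^2\right]^{1/2},
\qquad n=1,2,\ldots
\label{old}
\end{equation}
This formula neglects the far bands and extends the linear profile to infinity.
The effect of the far bands was left open in Ref.~\cite{DA}, where it was expected
to be small, as it is for the massless branch \cite{Agassi}. Later work has solved
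the hyperbolic tangent profile in external fields \cite{Tchoumakov}, studied
linear walls in other settings \cite{Lu,Alspaugh}, and given WKB asymptotics for
slowly varying profiles \cite{Sutton}, all with a kinetic energy linear in
momentum. Quadratic terms have been included to first order for the massless
branch \cite{Domaine}. The square-root law has also been observed in graded
selenides, where the number of levels was inferred by cutting
(\ref{old}) off at the band edge \cite{Bermejo}.

In this paper we remove both idealizations. We first decide when the linear
profile has localized states in the presence of far-band terms, and we give these
states exactly. We then show that (\ref{old}) is a sharp upper bound for finite
junctions of any monotone profile, for far-band terms of any strength that match
the band offset, and we control the effect of a mismatch. Lastly we obtain the
optimal bound in the opposite direction for the two-band model, namely the least
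thickness needed for each level. To our knowledge these results are new. The
closest mathematical work concerns eigenvalue comparisons for diffusion operators
\cite{Milman,Bonnefont}, the Payne-Weinberger inequality \cite{PW}, and the
minimization of the lowest positive Dirac eigenvalue under an $L^p$ constraint on
a scalar potential \cite{Gontier}.

For growth along $[111]$, the Hamiltonian of the longitudinal valley with
far-band terms is \cite{Dimmock}
\begin{eqnarray}
{\cal H}&=&\alpha_yv_\perp p_\perp+\alpha_zv_zp_z+(\beta+\lambda)\Delta(z)
\nonumber\\
&&+{1+\beta\over2}\left({p_z^2\over2m_c}+t_c\right)
-{1-\beta\over2}\left({p_z^2\over2m_v}+t_v\right).
\label{H}
\end{eqnarray}
Here $\alpha_y$, $\alpha_z$, $\beta$ are Dirac matrices, $\Delta=E_g/2$, and
$t_{c,v}=p_\perp^2/2m_{c,v}^\perp$. The velocities and the positive far-band
masses do not depend on $z$. The two-band model corresponds to infinite masses.
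We choose the unit of length so that $\hbar v_z=1$, and write $P=-i\,d/dz$,
$k=v_\perp p_\perp\geq0$ and $a_{c,v}=1/(2m_{c,v}v_z^2)$.

At fixed $p_\perp$ the transverse far-band terms equal $(\beta+\lambda)c_1+c_2$,
with $c_1=(t_c+t_v)/2$ and $c_2=[(1-\lambda)t_c-(1+\lambda)t_v]/2$. We absorb
them by letting $\Delta$ stand for $\Delta+c_1$ and measuring the energy $E$ from
$c_2$. Then
\begin{equation}
{\cal H}=\alpha_yk+\alpha_zP+(\beta+\lambda)\left[\Delta(z)+BP^2\right]
+\delta\,(1+\lambda\beta)P^2,
\label{H2}
\end{equation}
where
\begin{equation}
B={1\over2}\left({a_c\over1+\lambda}+{a_v\over1-\lambda}\right),\qquad
\delta={1\over2}\left({a_c\over1+\lambda}-{a_v\over1-\lambda}\right).
\end{equation}
Thus $|\delta|<B$ for finite masses. We call the junction {\em matched\/} if
$\delta=0$, that is, if $(1+\lambda)m_c=(1-\lambda)m_v$. Mirror-symmetric bands
without offset are matched, and so is the two-band model.

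The offset is removed by a Lorentz boost, a standard device in this subject
\cite{Tchoumakov,Alspaugh}. Let $\tanh\eta=\lambda$,
$\gamma=(1-\lambda^2)^{-1/2}$ and $S=e^{-\eta\beta/2}$. Then $S\alpha_iS=\alpha_i$,
$S(\beta+\lambda)S=\beta/\gamma$ and $S^2=\gamma(1-\lambda\beta)$. Writing the
envelope function as $F=S\chi$, the equation ${\cal H}F=EF$ becomes
\begin{equation}
(h+\tilde\delta P^2)\chi=\gamma E\chi,\qquad h=\alpha_yk+\alpha_zP+\beta X,
\label{boost}
\end{equation}
where
\begin{equation}
X=M(z)+\tilde BP^2,\qquad M(z)=\Delta(z)/\gamma+\gamma\lambda E .
\end{equation}
A tilde always denotes division by $\gamma$. Since the three Dirac matrices
anticommute, $h$ splits into two blocks
\begin{equation}
\left(\begin{array}{cc}\pm k&D^\dagger\\ D&\mp k\end{array}\right),\qquad
D=X+iP=M(z)+{d\over dz}-\tilde B{d^2\over dz^2},
\label{block}
\end{equation}
each with square $k^2+{\rm diag}(D^\dagger D,DD^\dagger)$. The far-band term
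commutes with $P$, so that
\begin{equation}
D^\dagger D=X^2+P^2-M',\qquad DD^\dagger=X^2+P^2+M'.
\label{comm}
\end{equation}
The commutator $[D,D^\dagger]=2M'$ is therefore independent of $B$.

For $\delta=0$, a zero mode of $D$ gives the massless branch $E=\pm k/\gamma$. A
normalizable pair with $Du=sw$, $D^\dagger w=su$ and $s>0$ spans a subspace on
which the block (\ref{block}) has eigenvalues $\pm\sqrt{k^2+s^2}$. Hence the
massive levels of a matched junction are exactly the energies at which
\begin{equation}
s(E)\equiv\sqrt{\gamma^2E^2-k^2}
\label{sE}
\end{equation}
is positive and its square is an eigenvalue of $D^\dagger D$. Each occurs in both
blocks. Note that $D$ depends on $E$ through $M$.

Consider first the unbounded linear profile $\Delta=Kz/2$, with $K>0$. The unitary
operator $U=\exp(2iBP^3/3K)$, familiar from the Stark problem \cite{Avron},
satisfies $U\Delta U^\dagger=\Delta+BP^2$. For $\delta=0$, the operator
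(\ref{H2}) is thus unitarily equivalent to the two-band Hamiltonian. Indeed
$[D,D^\dagger]=\tilde K$, the eigenvalues of $D^\dagger D$ are $n\tilde K$, and
(\ref{sE}) returns (\ref{old}). The same argument applies if $BP^2$ is replaced
by any real polynomial in $P$.

The envelope functions do change. They are built from
$u_n\propto(D^\dagger)^nu_0$ and $Du_n\propto u_{n-1}$, where $Du_0=0$. Put
$\zeta=z+2\gamma^2\lambda E/K$, so that $M=\tilde K\zeta/2$. Factoring out
$e^{\zeta/2\tilde B}$ turns $Du_0=0$ into the Airy equation, whence
\begin{equation}
u_0=e^{\zeta/2\tilde B}\,{\rm Ai}\!\left[\left({K\over2B}\right)^{1/3}
\left(\zeta+{1\over2\tilde B\tilde K}\right)\right].
\label{airy}
\end{equation}
The Gaussian tail on the inverted side is replaced by a damped oscillation.

For $\delta\neq0$ we pass to the momentum representation, $P=q$ and
$z=i\,d/dq$. The substitution
$\chi=\exp[2i(\gamma\lambda Eq+\tilde Bq^3/3)/\tilde K]\,\psi$ reduces
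(\ref{boost}) to
\begin{equation}
{d\psi\over dq}={2i\over\tilde K}\,\beta A(q)\,\psi,\qquad
A(q)=\alpha_yk+\alpha_zq+\tilde\delta q^2-\gamma E .
\end{equation}
Let $C=A/(\tilde\delta q^2)$ and $Q=\psi^\dagger C\psi$. The terms containing
$d\psi/dq$ cancel in $dQ/dq$, because $A\beta A$ is Hermitian. This leaves
$dQ/dq=\psi^\dagger(dC/dq)\psi$. As $q\to\infty$ we have $C=1+O(q^{-1})$ and
$dC/dq=O(q^{-2})$. For a nonzero solution $Q$ is then eventually positive and
$d\ln Q/dq$ is integrable, so $|\psi|$ tends to a nonzero limit. No solution is
normalizable.

Moreover, multiply $S\chi$ by $g(q/R)$, where $g\neq0$ is smooth and supported in
$(1,2)$. The result has norm of order $R^{1/2}$, while its image under
${\cal H}-E$ has norm $O(R^{-1/2})$. So every real $E$ belongs to the spectrum.
This is a momentum-space counterpart of the absence of bound states for Dirac
particles in polynomial electrostatic potentials \cite{Plesset}. We conclude that
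{\em the unbounded linear junction has localized states if and only if it is
matched. In that case its massive levels are exactly those of
Eq.~(\ref{old}), measured from $c_2$. Otherwise its spectrum is the whole real
line and contains no eigenvalue.}

The escape just found takes place at arbitrarily large momenta and relies on an
unbounded gap, so a real junction has to be examined separately. From now on
$\Delta(z)$ is nondecreasing, equal to $-\Delta_L$ for $z<0$ and to $\Delta_R$
for $z>L$. The limiting values of $M$ are $-\mu_L$ and $\mu_R$, where
\begin{equation}
\mu_L=\Delta_L/\gamma-\gamma\lambda E,\qquad
\mu_R=\Delta_R/\gamma+\gamma\lambda E,\qquad \mu=\min(\mu_L,\mu_R).
\end{equation}
We discuss the electron-like levels, $E>k/\gamma$. The hole-like ones are treated
in the same way, with $|E|$ as the variable in the monotonicity arguments.

Let the junction be matched. The coefficients are constant outside $[0,L]$, so
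the essential spectra of $D^\dagger D$ and $DD^\dagger$ begin at the bulk
threshold
\begin{equation}
s_\infty^2=\min_{q\ {\rm real}}\ \min_{M=-\mu_L,\,\mu_R}
\left[(M+\tilde Bq^2)^2+q^2\right].
\end{equation}
We call $E\geq k/\gamma$ {\em admissible\/} if $\mu>0$ and $s(E)<s_\infty(E)$.
This says that the junction is inverted and that $E$ lies in the gap of both bulk
materials. If $\mu>0$ and $\kappa\equiv1-2\tilde B\mu_L\geq0$, then
$s_\infty=\mu$.

At an admissible energy $D$ has exactly one zero mode and $D^\dagger$ has none. To
see this for $B>0$, insert $e^{rz}$ in $Du=0$. On the left,
$\tilde Br^2-r+\mu_L=0$ has two roots of positive real part, so all solutions
decay there. On the right, $\tilde Br^2-r-\mu_R=0$ has one root of each sign, so
exactly one solution decays. For $D^\dagger$ the exponents change sign, and no
nonzero solution decays on the left. For $B=0$ the claim follows from the
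solutions $\exp(\mp\int M\,dz)$.

Define the min-max values
\begin{equation}
s_j(E)=\inf_{\dim W=j+1}\ \sup_{u\in W,\ \|u\|=1}\|Du\|,\qquad j=0,1,\ldots
\end{equation}
Those below $s_\infty$ are the square roots of the discrete eigenvalues of
$D^\dagger D$ below the threshold, counted with multiplicity. The others equal
$s_\infty$. The count of zero modes gives $0=s_0<s_1$. The nonzero spectra of
$D^\dagger D$ and $DD^\dagger$ coincide, so the $j$th min-max value of
$D^\dagger$ is $s_{j+1}$.

A change of $E$ adds a constant to $D$. Therefore $s_j$ and $s_\infty$ are
Lipschitz functions of $E$ with constant $\gamma|\lambda|$, whereas
$ds/dE\geq\gamma$. It follows that $s-s_j$ and $s-s_\infty$ increase strictly. If
$E$ is admissible, then $s_\infty>s\geq0$ on the whole of $[k/\gamma,E]$. Since
$s_\infty\leq|\mu_{L,R}|$, neither $\mu_L$ nor $\mu_R$ can vanish there, and the
whole interval is admissible. The $j$th massive level $E_j$ is thus the unique
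admissible root, if there is one, of
\begin{equation}
s(E)=s_j(E).
\label{root}
\end{equation}

Suppose now that the gap is Lipschitz continuous with slope $E_g'\leq K$, so that
$0\leq2M'\leq\tilde K$. By (\ref{comm}),
$\|D^\dagger u\|^2\leq\|Du\|^2+\tilde K\|u\|^2$. Taking min-max values on both
sides yields
\begin{equation}
s_{j+1}^2\leq s_j^2+\tilde K,\qquad\hbox{hence}\qquad s_j^2\leq j\tilde K .
\label{ladder}
\end{equation}
For $B=0$, comparisons of this type are known from the theory of diffusion
operators \cite{Milman,Bonnefont}. Here $D^\dagger D$ is of fourth order, but the
commutator is the same. Assume that $E_n^0$ is admissible and let $1\leq j\leq n$.
The function $s-s_j$ is negative at $k/\gamma$. It is nonnegative at $E_j^0$,
because $s(E_j^0)^2=j\tilde K$. So (\ref{root}) has a root, and we obtain the
following result. {\em Take a matched junction with any monotone profile of slope
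$E_g'\leq K$ and any $B\geq0$. If $E_n^0$ is admissible, then there are at least
$n$ massive electron-like levels in each block, and}
\begin{equation}
k/\gamma<E_j\leq E_j^0,\qquad j=1,\ldots,n.
\label{upper}
\end{equation}

One further estimate gives both the sharpness of (\ref{upper}) and the effect of
a mismatch. Let $\|u\|=1$ and $y=\|Pu\|$. Integration by parts gives
${\rm Re}\,\langle Mu,P^2u\rangle=\int M|u'|^2dz+{\rm Re}\int M'\bar uu'dz$,
which is at least $-\mu_Ly^2-\tilde Ky/2$. Therefore
\begin{equation}
\|Xu\|^2+y^2\geq\|Mu\|^2+\tilde B^2\|P^2u\|^2+\kappa y^2-\tilde B\tilde Ky .
\label{est}
\end{equation}

Take the finite linear junction, for which $K=2(\Delta_L+\Delta_R)/L$. Set
$E=E_n$ and assume $\kappa>0$. For $0\leq j<n$, let $w$ be a normalized
combination of the first $j+1$ eigenfunctions of $DD^\dagger$. By (\ref{comm})
and (\ref{ladder}), $\|Xw\|^2+\|Pw\|^2\leq n\tilde K$. Then (\ref{est}) gives
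$\|Mw\|^2\leq n\tilde K+\tilde B^2\tilde K^2/4\kappa$. Since $|M|\geq\mu$ outside
$[0,L]$, the weight of $w$ there is at most
\begin{equation}
\rho={1\over\mu^2}\left(n\tilde K+{\tilde B^2\tilde K^2\over4\kappa}\right).
\end{equation}
Inside the junction $2M'=\tilde K$, so
$\|Dw\|^2\leq s_{j+1}^2-\tilde K(1-\rho)$. These $w$ form a space of dimension
$j+1$, and hence $s_j^2\leq s_{j+1}^2-\tilde K(1-\rho)$. Summing over $j$,
\begin{equation}
n\tilde K(1-\rho)\leq\gamma^2E_n^2-k^2\leq n\tilde K .
\label{two}
\end{equation}
As $\rho=O(1/L)$, the bound (\ref{upper}) is asymptotically attained by thick
linear junctions.

We next allow $\delta\neq0$, with any monotone profile of slope $E_g'\leq K$.
Replace $\delta$ by $t\delta$ in (\ref{H2}), with $0\leq t\leq1$. Since
$|\delta|<B$, these operators form a self-adjoint analytic family with the fixed
domain $H^2$. Their discrete eigenvalues therefore lie on analytic branches,
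which can be continued as long as they stay away from the essential spectrum
\cite{Kato}. Let $J$ be a compact interval of energies on which
\begin{equation}
\mu>0,\qquad\gamma^2E^2<k^2+\mu^2,\qquad
\kappa_1\equiv\kappa-2|\delta E|>0 .
\label{J}
\end{equation}
The bulk bands are given by the real zeros $q$ of
\[
k^2+M^2-\gamma^2E^2+(1+2\tilde BM+2t\delta E)\,q^2
+(\tilde B^2-t^2\tilde\delta^2)\,q^4,
\]
with $M=-\mu_L$ or $\mu_R$. On $J$ this expression is positive, so $J$ is free of
essential spectrum for every $t$.

Let $F=S\chi$ be an eigenfunction with energy in $J$, and let $\|\chi\|=1$ and
$y=\|P\chi\|$. Taking norms in $h\chi=(\gamma E-t\tilde\delta P^2)\chi$ and using
(\ref{comm}), we find
\[
k^2+\|X\chi\|^2+y^2-\tilde K/2\leq
\gamma^2E^2-2t\delta Ey^2+t^2\tilde\delta^2\|P^2\chi\|^2 .
\]
On inserting (\ref{est}), the last term is absorbed because $|\delta|<B$. What
remains is $\kappa_1y^2-\tilde B\tilde Ky\leq\gamma^2E^2-k^2+\tilde K/2$, so that
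\begin{equation}
y\leq Y(E)\equiv{\tilde B\tilde K\over\kappa_1}
+\left[{\max(\gamma^2E^2-k^2,0)+\tilde K/2\over\kappa_1}\right]^{1/2}.
\end{equation}
The Hellmann-Feynman theorem gives $dE/dt=\tilde\delta y^2/\|S\chi\|^2$, and
$\|S\chi\|^2\geq\gamma(1-|\lambda|)$. Hence {\em a level $E_j$ of the matched
junction continues to a level $E_j(\delta)$ of the mismatched one, with}
\begin{equation}
0\leq{E_j(\delta)-E_j\over\delta}\leq\Pi\equiv(1+|\lambda|)\max_JY^2,
\label{shift}
\end{equation}
{\em provided that $E_j$ and $E_j+\delta\,\Pi$ lie in the interior of $J$.} The
proviso ensures that the branch cannot leave $J$ before $t=1$.

For a thick linear junction at $p_\perp=0$ we may take $J=[-2E_n^0,2E_n^0]$.
Conditions (\ref{J}) hold for large $L$ as soon as
$\Delta_L[(1-\lambda)a_c+(1+\lambda)a_v]<1$. Then $\Pi=O(L^{-1})$, while $E_n^0$
is of order $L^{-1/2}$. Equations (\ref{two}) and (\ref{shift}) give
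$E_n(\delta)=E_n^0+O(L^{-1})$ for all such far-band masses, matched or not. The
finite junction thus keeps the states that the unbounded model loses.

So far we have sufficient conditions for the existence of levels. We now ask how
thin a junction can be and still bind a given level. For this question we set
$a_c=a_v=0$ and allow any nondecreasing profile, jumps included. Fix an
admissible energy $E>k/\gamma$ and put $s=s(E)$, so that $0<s<\mu$. The labelling
(\ref{root}) did not use continuity of the profile, so $E$ is the $n$th level
precisely when $s=s_n$.

Write a real solution of $Du=sw$, $D^\dagger w=su$ in the Pr\"ufer form
$u=r\sin(\varphi/2)$, $w=r\cos(\varphi/2)$. Then
\begin{equation}
\varphi'=2(s-M\sin\varphi).
\label{prufer}
\end{equation}
Let $\theta_{L,R}=\arcsin(s/\mu_{L,R})$. Decay on the left fixes
$\varphi(0)=-\pi+\theta_L$, and decay on the right requires
$\varphi(L)=\pi-\theta_R$ modulo $2\pi$. At fixed $M$, the quantity
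$\varphi(L)+\theta_R$ equals $-\pi$ at $s=0$ and increases strictly with $s$.
Therefore $s=s_n$ if and only if $\varphi$ runs from
\[
\varphi_0=-\pi+\theta_L\qquad\hbox{to}\qquad\varphi_1=(2n-1)\pi-\theta_R .
\]
Since $-\mu_L\leq M\leq\mu_R$, the right-hand side of (\ref{prufer}) is
nonnegative at $\varphi_0$ and at $\varphi_1$. Neither value can be crossed
downwards, so $\varphi$ stays in $[\varphi_0,\varphi_1]$. It need not be monotone.

Cut this interval at $\pi,3\pi,\ldots,(2n-3)\pi$ into $n$ cells, with no cut if
$n=1$. Modulo $2\pi$ each cell has the form $[-\pi+\theta,\pi-\theta']$. Here
$\theta=\theta_L$ in the first cell, $\theta'=\theta_R$ in the last, and all the
other angles vanish. A layer with constant $M=sx$, where $|x|<1$, carries the
phase across a cell in a distance $T(x)/s$, with
\begin{equation}
T(x)={1\over2}\int_{-\pi+\theta}^{\pi-\theta'}{d\varphi\over1-x\sin\varphi}.
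\label{T}
\end{equation}
This function is strictly convex and diverges as $x\to\pm1$. Let
$x(\theta,\theta')$ be its unique minimizer and $\tau(\theta,\theta')$ its
minimum. From $T'(0)=(\cos\theta'-\cos\theta)/2$ we obtain
\begin{equation}
x(\theta,\theta)=0,\qquad\tau(\theta,\theta)=\pi-\theta,\qquad
x(\theta_L,0)<0<x(0,\theta_R).
\label{signs}
\end{equation}

Define the step function $M_*(\varphi)=s\,x(\theta,\theta')$ cell by cell. By
(\ref{signs}) it is nondecreasing, and $|M_*|<s<\mu$. Set
\begin{equation}
\Omega(\varphi)=2[s-M_*(\varphi)\sin\varphi]>0,\qquad
G(\varphi)=\int_{\varphi_0}^{\varphi}{2\sin\vartheta\over\Omega(\vartheta)^2}\,
d\vartheta .
\end{equation}
The increment of $G$ over a cell is proportional to $T'$ at the minimizer, and so
it vanishes. Within a cell the integrand is first negative and then positive.
Hence $G\leq0$ everywhere, and $G=0$ at the ends of every cell. This is the
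optimality condition familiar from isotonic regression \cite{Barlow}.

By (\ref{prufer}), $\Omega-\varphi'=2(M-M_*)\sin\varphi$. Consequently, almost
everywhere in $z$,
\[
1=\left(1-{\varphi'\over\Omega}\right)^2+{\varphi'\over\Omega}
+(M-M_*)\,{dG(\varphi(z))\over dz}.
\]
We integrate this identity over $[0,L]$. The second term gives
$\int_{\varphi_0}^{\varphi_1}d\varphi/\Omega$, which is
\begin{equation}
L_n(E)={1\over s}\times\left\{
\begin{array}{ll}
\tau(\theta_L,\theta_R),&n=1,\\
\tau(\theta_L,0)+(n-2)\pi+\tau(0,\theta_R),\quad&n\geq2.
\end{array}\right.
\label{Ln}
\end{equation}
The term in $M_*$ gives $-\int_{\varphi_0}^{\varphi_1}M_*\,dG=0$, since $M_*$ is
constant in each cell. The term in $M$ is integrated by parts, with no boundary
contribution. We arrive at the exact relation
\begin{equation}
L=L_n(E)+\int_0^L\left(1-{\varphi'\over\Omega}\right)^2dz
+\int_0^L|G(\varphi(z))|\,dM(z).
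\label{identity}
\end{equation}
Both integrals are nonnegative, the second because the grading is monotone.

If $L=L_n(E)$, then $\varphi'=\Omega(\varphi)>0$, which forces
$M=M_*(\varphi(z))$ almost everywhere. Conversely, the solution of
$\varphi'=\Omega(\varphi)$ defines a profile $M=M_*(\varphi(z))$ that is monotone,
lies between $-\mu_L$ and $\mu_R$, and satisfies the phase condition with
$L=L_n(E)$. Any larger thickness is reached by counting some bulk material as
part of the junction. Thus, {\em in the two-band model, a monotone junction of
thickness $L$ having its $n$th massive level at the admissible energy $E$ exists
if and only if $L\geq L_n(E)$. At equality the profile is unique.} It has one
homogeneous layer for $n=1$, two for $n=2$, and three for $n\geq3$. Their
thicknesses are the successive terms of (\ref{Ln}), and their half gaps are
$\Delta=\gamma(sx-\gamma\lambda E)$. This holds for every offset, gap asymmetry
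and in-plane momentum.

The thresholds take a closed form in the symmetric case $\lambda=0$,
$\Delta_L=\Delta_R=\Delta_0$ and $p_\perp=0$. Now $s=E$ and
$\theta_L=\theta_R=\arcsin(E/\Delta_0)$. The function $L_n(E)$ decreases
continuously and strictly, so the root of $L_n(E)=L$ is the best possible lower
bound on $E_n$. For $n=1$ this bound reads
\[
E_1L\geq\pi-\arcsin(E_1/\Delta_0),
\]
which tends to the one-dimensional Payne-Weinberger inequality \cite{PW} as
$\Delta_0\to\infty$.

At the band edge $\theta_{L,R}\to\pi/2$. For $\theta=\pi/2$, $\theta'=0$ and
$x=-\cos\nu$, with $0<\nu<\pi$, the integral (\ref{T}) is
$T=(\pi+\nu)/(2\sin\nu)$. It is least when $\omega=\pi+\nu$ is the first positive
root of $\tan\omega=\omega$, namely $\omega=4.4934\ldots$ Hence
$2\tau(\pi/2,0)=2\tau(0,\pi/2)=\sqrt{1+\omega^2}$. Restoring units, with
$\xi=\hbar v_z/\Delta_0$, {\em some monotone grading of thickness $L$ binds $n$
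massive electron-like levels if and only if $L>L_n^*$, where}
\begin{equation}
L_1^*={\pi\over2}\,\xi,\qquad
L_n^*=\left[\sqrt{1+\omega^2}+(n-2)\pi\right]\xi\quad(n\geq2).
\label{star}
\end{equation}
The limiting profile for $n=1$ is a gapless layer. For $n\geq2$ it consists of two
layers of thickness $2.302\,\xi$ with $\Delta=\mp0.217\,\Delta_0$, separated by a
gapless layer of thickness $(n-2)\pi\xi$. By comparison, (\ref{upper}) shows that
a linear grading has at least $n$ levels when $L>4n\xi$, for any matched far-band
term with $2B\Delta_0\leq1$. The count used in Ref.~\cite{Bermejo} is therefore a
rigorous lower bound. A suitable grading, however, binds its first level at less
than $40\%$ of the thickness required by that count.

As an illustration we take the selenide junction of Ref.~\cite{DA}, with
$\Delta_0=75\,$meV, $\hbar v_z=2.76\,$eV\,\AA, $\lambda=0$ and $L=600\,$\AA. Here
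$\xi=36.8\,$\AA, and $m_0v_z^2\simeq1.0\,$eV for the free electron mass $m_0$.
Equation (\ref{old}) gives four values below the band edge, close to $37$, $53$,
$64$ and $74\,$meV. By (\ref{upper}), the finite linear junction has four levels
at or below these values for all equal far-band masses above $0.08\,m_0$. For the
illustrative unequal masses $m_c=0.25\,m_0$ and $m_v=0.30\,m_0$, Eqs.~(\ref{two})
and (\ref{shift}) with $J=[30,39]\,$meV show that the mismatch raises the first
level by less than $0.6\,$meV. In the two-band model the thresholds (\ref{star})
for $n=1,\ldots,6$ are about $58$, $169$, $285$, $401$, $516$ and $632\,$\AA. No
monotone grading of $600\,$\AA\ can then bind more than five levels, and four can
be bound with about two thirds of that thickness.

In conclusion, the longitudinal far-band terms affect the square-root spectrum of
an unbounded linear junction only through the mismatch $\delta$. The spectrum is
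exact for $\delta=0$, and its levels disappear into a continuum for any other
value. In finite junctions the levels survive, and they obey the bounds
(\ref{upper}), (\ref{two}) and (\ref{shift}). Without far-band terms,
Eq.~(\ref{Ln}) determines exactly which energies each level can take under a
monotone grading of given thickness. Our treatment assumes position-independent
velocities and far-band masses, and a gap centre that follows the gap. The
constant in (\ref{shift}) is not optimal, and we have not found the optimal
profile when longitudinal far-band terms are present. Since graded selenides can
be grown as digital alloys \cite{Bermejo}, the staircase profiles and their
thresholds could be tested by magneto-optical spectroscopy.

\end{document}
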